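\documentclass[12pt,leqno]{article}
\usepackage{amsfonts, amsmath, amssymb, amsthm}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prb}{Problem}
\newcommand{\U}{{\mathcal U}}
\newcommand{\V}{{\mathcal V}}
\newcommand{\E}{{\rm E}}
\DeclareMathOperator{\dist}{dist}

\title{Choice number of Kneser graphs: the whole range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
We prove that the choice number of the Kneser graph $KG_{n,k}$ has order $\frac nk\log\binom{n-k}{k}$ for all $k\ge2$ and $n>2k$, and that it equals $(1+o(1))(1-\frac1k)n\log\frac nk$ whenever $2\le k=o(n)$. The method also shows that the $n$-cube has choice number $\Theta(\log n)$.
\end{abstract}

\section{Introduction}
We write $[n]=\{1,\ldots,n\}$, and all logarithms are natural. The vertices of the Kneser graph $KG_{n,k}$ are the $k$-element subsets of $[n]$, and two of them are adjacent when they are disjoint. The graph is complete for $k=1$ and is a matching for $n=2k$, so we only consider $k\ge2$ and $n>2k$. Its number of vertices and its degree are denoted by
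$$N:=\binom nk\qquad\text{and}\qquad D:=\binom{n-k}{k}.$$

The {\it choice number} $ch(G)$ of a graph $G$ is the least $\ell$ with the following property: however the vertices $v$ are given lists $S(v)$ of $\ell$ colors, each vertex can pick a color from its list so that adjacent vertices pick different colors.

Lov\'asz \cite{L} proved that $KG_{n,k}$ has chromatic number $n-2k+2$. Its choice number was studied by Bulankina and Kupavskii \cite{BK}, who showed that
\begin{equation}\label{eqbk}
ch(KG_{n,k})\le n\log\frac nk+n
\end{equation}
for all $n\ge 2k$, and that $ch(KG_{n,k})=\Theta(n\log n)$ for $k\le n^{1/2-\epsilon}$. They asked for the asymptotics when $\Omega(\sqrt n)=k=o(n)$. Inozemtsev and Kupavskii \cite{IK} obtained the lower bound $(\frac18-\frac1{4k}-\epsilon)n\log n$ for $3\le k\le\sqrt{n/(1+\epsilon)}$ and large $n$. Recently, Koshelev \cite{Ko} proved the lower bound $\frac n{120}\log\frac{en}k$ for $n\ge1000$ and $4\log n\le k\le n/20$. It follows that the order of magnitude is $n\log\frac nk$ for $k\le(\frac12-\epsilon)n$. These results do not give the leading constant. Nor do they give the order of magnitude for $n=2k+d$ with $d=o(k)$. There \eqref{eqbk} is linear in $n$, while Alon's bound $(\frac12-o(1))\log_2\delta$ for graphs of minimum degree $\delta$ \cite{A} is only of order $d\log\frac nd$.

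Our main result determines the order of magnitude for all values of the parameters.

\begin{thm}\label{thmorder}
There are absolute constants $c,C>0$ such that for all $k\ge2$ and $n>2k$
$$c\,\frac nk\log\binom{n-k}{k}\le ch(KG_{n,k})\le C\,\frac nk\log\binom{n-k}{k}.$$
\end{thm}

Thus $ch(KG_{n,k})=\Theta(d\log\frac nd)$ for $n=2k+d$ and $1\le d\le k$. In particular, the odd graph $KG_{2k+1,k}$ has choice number $\Theta(\log k)$. The best earlier upper bound that we know in this case is $O(k/\log k)$, which holds for all triangle-free graphs of the same degree (see \cite{M}).

For $k=o(n)$ we also find the leading constant, which answers the question from \cite{BK} in its sharp form.

\begin{thm}\label{thmasy}
Uniformly in $k\ge2$ and $n>2k$ we have
$$ch(KG_{n,k})=\Big(1-\frac1k\Big)n\log\frac nk+O\Big(n+\frac nk\log\log n\Big).$$
In particular, $ch(KG_{n,k})=(1+o(1))(1-\frac1k)n\log\frac nk$ if $k=o(n)$. If, in addition, $k/\log n\to\infty$, then $ch(KG_{n,k})=n\log\frac nk+n-o(n)$.
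\end{thm}

The new part of Theorem~\ref{thmasy} is the lower bound: an upper bound with the same leading term is given by \eqref{eqbk} for $k\to\infty$ and by \cite{Ko} for fixed $k$. The lower bounds in both theorems come from a single inequality.

\begin{thm}\label{thmlb}
For all $k\ge2$ and $n>2k$ we have
$$ch(KG_{n,k})\ge\frac{\log(kD/n)-5\log\log D-9}{\log\frac n{n-k}}.$$
\end{thm}

The difficult part of Theorem~\ref{thmorder} is the bound $O(\log D)$ for $n$ close to $2k$. A bound logarithmic in the degree may fail even for bipartite graphs: Yu and Yu \cite{YY} have recently shown this, using close relatives of these Kneser graphs, and so disproved a conjecture of Alon and Krivelevich \cite{AK}. Our proof relies on the inclusion order on sets, and it applies to the $n$-cube $Q_n$ as well.

\begin{thm}\label{thmcube}
We have $ch(Q_n)=\Theta(\log n)$.
\end{thm}

We have not been able to determine the leading constant when $k$ is linear in $n$.

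\begin{prb}
Is Theorem~\ref{thmlb} asymptotically tight for $k=\Omega(n)$? In particular, is it true that $ch(KG_{2k+1,k})=(1+o(1))\log_2k$?
\end{prb}

\section{Proofs}
Put $p:=k/n$. We will use the inequalities
\begin{equation}\label{eqbasic}
D\ge n-k>\frac n2,\qquad D\ge\Big(\frac{n-k}k\Big)^k,\qquad \frac nk-1\le\frac1{\log\frac n{n-k}}\le\frac nk,
\end{equation}
and Chernoff's bound in the following form: a sum of independent indicators with mean $\mu$ is at most $\mu/2$ with probability at most $e^{-\mu/8}$.

\begin{proof}[Proof of Theorem~\ref{thmasy}, assuming Theorem~\ref{thmlb}]
For the upper bound we use the random coloring from \cite{BK}, keeping some colors in reserve as in \cite{Ko}. Let the lists have size $\ell:=\lceil\frac nk\log\frac Nn\rceil+8n$. Independently for each color, declare it {\it spare} with probability $8n/\ell$, and otherwise label it with a uniformly random element of $[n]$. A vertex $A$ takes a color from its list whose label lies in $A$, if there is one. This partial coloring is proper.

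A vertex stays uncolored with probability at most $e^{-p(\ell-8n)}\le n/N$. Hence, with probability at least $3/4$, at most $4n$ vertices stay uncolored. The probability that some list has at most $4n$ spare colors is at most $Ne^{-n}\le(2/e)^n<3/4$. So in some outcome the uncolored vertices can be given distinct spare colors. Since $N\le(en/k)^k$, we have $\ell\le(1-\frac1k)n\log\frac nk+10n$.

For the lower bound, \eqref{eqbasic} and $\log D\le k\log n$ show that the numerator in Theorem~\ref{thmlb} is at least $(k-1)\log\frac nk-O(k+\log\log n)$. Therefore
$$ch(KG_{n,k})\ge\Big(\frac nk-1\Big)(k-1)\log\frac nk-O\Big(n+\frac nk\log\log n\Big).$$
This proves the formula, because $k\log\frac nk\le n$. For $k=o(n)$ the error term is $o(n\log\frac nk)$, because $k\log\frac nk=\Omega(\log n)$.

Finally, let $k=o(n)$ and $k/\log n\to\infty$. As $D\ge(n-2k)^k/k!$, the numerator in Theorem~\ref{thmlb} is at least $k\log\frac{en}k-o(k)$. This gives the lower bound $n\log\frac{en}k-o(n)$, which matches \eqref{eqbk}.
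\end{proof}

\subsection{Proof of Theorem~\ref{thmlb}}
Following Saxton and Thomason \cite{ST}, we combine random lists with containers for independent sets. Koshelev \cite{Ko} did this for Kneser graphs, and the next statement is essentially his container lemma. In \cite{BK,IK,Ko} each list consists of half of all colors. We get the sharp constant by using many more colors, together with a convexity argument.

Put $\Lambda:=\log D>1$ and $\epsilon:=1/(12\Lambda)$. Note that $\log\frac1p\le\log\frac n2\le\Lambda$.

\begin{thm}\label{thmcont}
There is a collection $\mathcal C$ of at most $\exp(26\Lambda^3N/D)$ pairs $(T,R)$ of vertex sets of $KG_{n,k}$, each with $|T|\le25\Lambda^2N/D$ and $|R|\le(1+\epsilon)pN$, such that every independent set is contained in $T\cup R$ for some $(T,R)\in\mathcal C$.
\end{thm}
\begin{proof}
The least eigenvalue of $KG_{n,k}$ is $-\binom{n-k-1}{k-1}=-\frac p{1-p}D$ (see \cite{L2}). Let $R$ be a set of $\sigma N$ vertices, where $\sigma>(1+\epsilon)p$. Splitting its indicator into a constant vector and a vector orthogonal to the constants, we see that $R$ induces a subgraph of average degree at least
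\begin{equation}\label{eqsat}
\sigma D-(1-\sigma)\frac{pD}{1-p}=\frac{\sigma-p}{1-p}\,D\ge\frac{\epsilon D}{2N}|R|.
\end{equation}

Given an independent set $I$, run the algorithm of Kleitman and Winston \cite{KW}. Initially $T$ is empty and $R$ is the whole vertex set. While $|R|>(1+\epsilon)pN$, remove from $R$ a vertex $v$ with the most neighbors in $R$, breaking ties by a fixed order. If $v\in I$, then also add $v$ to $T$ and remove its neighbors from $R$. In the end $I\subset T\cup R$. Moreover, $T$ determines $R$, since the algorithm makes the same steps on input $T$ as on input $I$.

By \eqref{eqsat}, each addition to $T$ multiplies $|R|$ by at most $e^{-\epsilon D/(2N)}$, and so
$$|T|\le1+\frac{2N}{\epsilon D}\log\frac1p\le 25\Lambda^2\frac ND=:f.$$
The number of possible sets $T$ is at most $\sum_{i\le f}\binom Ni\le D^f(1+1/D)^N\le\exp(26\Lambda^3N/D)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmlb}]
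It suffices to show that $ch(KG_{n,k})>\ell$ for every positive integer $\ell$ such that
\begin{equation}\label{eqell}
(1-p)^\ell\ge\frac{e^9\Lambda^5}{pD}.
\end{equation}
This inequality implies $p\ell\le\Lambda$. Put $u:=\ell+\lceil\ell/\epsilon\rceil$, so that $u\le14\Lambda^2/p$ and $u/(u-\ell)\le1+\epsilon$. Let the lists be independent, uniformly random $\ell$-element subsets of $[u]$.

Fix pairs $(T_1,R_1),\ldots,(T_u,R_u)\in\mathcal C$. Call a vertex $v$ {\it stuck} if $v\notin R_\gamma$ for all $\gamma\in S(v)$. Let $a(v)$ be the number of $\gamma\in[u]$ with $v\in R_\gamma$. Then $v$ is stuck with probability
$$\binom{u-a(v)}{\ell}\Big/\binom u\ell\ge\max\Big\{0,\,1-\frac{a(v)}{u-\ell}\Big\}^\ell.$$
The right-hand side is convex and nonincreasing in $a(v)$, and the average of $a(v)$ is at most $(1+\epsilon)pu$. Thus the expected number $\mu$ of stuck vertices satisfies
$$\mu\ge N\big(1-(1+\epsilon)^2p\big)^\ell\ge N(1-p)^\ell(1-6\epsilon p)^\ell\ge\frac N2(1-p)^\ell\ge4000M,$$
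where $M:=\Lambda^5N/(pD)$. Here we used $p<\frac12$, $6\epsilon p\ell\le\frac12$ and \eqref{eqell}. By Chernoff's bound, with probability at least $1-e^{-500M}$ more than $2000M$ vertices are stuck. Since $|\mathcal C|^u\le e^{364M}$, we can fix lists for which this holds for every choice of the $u$ pairs.

Suppose that these lists admit a proper coloring, and choose $(T_\gamma,R_\gamma)\in\mathcal C$ covering the class of each color $\gamma$. A stuck vertex of color $\gamma$ must lie in $T_\gamma$. But $\sum_\gamma|T_\gamma|\le25u\Lambda^2N/D\le350M$, a contradiction.
\end{proof}

\subsection{Proofs of Theorems~\ref{thmorder} and~\ref{thmcube}}
The proof of \eqref{eqbk} gives each color a random independent set and takes a union bound over the vertices, which costs a factor of $\log N$. To replace it by $\log D$, we give each color an infinite sequence of random independent sets. A vertex may choose which position in these sequences to use, provided that its neighbors use nearly the same position.

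Let $\dist$ denote the graph distance. Call a sequence of vertices $v_1,\ldots,v_m$ {\it $K$-scattered} if $\dist(v_i,v_j)\ge K\sqrt{|i-j|}$ for all $i,j$. This property passes to subsequences.

\begin{thm}\label{thmcrit}
Let $K\ge1$, $\alpha>0$, and let $G$ be a finite connected graph of maximum degree $\Delta\ge1$. Suppose that there is a probability distribution on the independent sets of $G$ such that, for two independent samples $I,I'$ and every $K$-scattered sequence $v_1,\ldots,v_m$,
\begin{equation}\label{eqmiss}
\Pr\big[v_i\notin I\cap I'\text{ for all }i\in[m]\big]\le e^{-\alpha m}.
\end{equation}
Then $ch(G)\le\lceil28K\alpha^{-1}\log(\Delta+1)\rceil$.
\end{thm}

The construction of the function $H$ below is borrowed from the work of Dirr, Dondl, Grimmett, Holroyd and Scheutzow on Lipschitz percolation \cite{DDGHS}. Their sites are independent. Ours are not, and we deal with this by thinning out paths.

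\begin{proof}
Put $B:=\Delta+1$, so that a ball of radius $r$ has at most $B^r$ vertices. Let the lists have size $\ell\ge28K\alpha^{-1}\log B$. Take independent samples $I_{\gamma,h}$ for all colors $\gamma$ and integers $h\ge0$. A {\it site} is a pair $(v,h)$ consisting of a vertex $v$ and an integer {\it height} $h\ge0$. It is {\it open} if $v\in I_{\gamma,h}\cap I_{\gamma,h+1}$ for some $\gamma\in S(v)$, and {\it closed} otherwise.

It is enough to find heights $H(v)$ such that all sites $(v,H(v))$ are open and $|H(v)-H(w)|\le1$ for every edge $vw$. Indeed, give each $v$ a color that makes $(v,H(v))$ open. If adjacent vertices $v,w$ got the same color $\gamma$, then both would lie in the independent set $I_{\gamma,h}$ with $h=\max\{H(v),H(w)\}$.

\medskip\noindent{\it Zones.}
Given vertices $y_1,\ldots,y_i$, let $2^j$ be the largest power of two dividing $i$. The {\it zone} $Z(y_1,\ldots,y_i)$ is the set of vertices at distance at most $K2^{(j+1)/2}$ from one of the last $2^j$ terms. As $j\le2^{(j+1)/2}$, the size of the zone is at most $z_i:=B^{2K2^{(j+1)/2}}$. At most $m/2^j$ numbers in $[m]$ are divisible by $2^j$, and $\sum_{j\ge0}2^{(1-j)/2}<5$. Hence
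\begin{equation}\label{eqzones}
z_1z_2\cdots z_m\le B^{10Km}.
\end{equation}

We claim that if $y_b\notin Z(y_1,\ldots,y_i)$ whenever $i<b\le m$, then $y_1,\ldots,y_m$ is $K$-scattered. Given $a<b$, choose $i\in[a,b-1]$ divisible by the largest possible power of two, say $2^j$. The numbers $i\pm2^j$ are divisible by $2^{j+1}$, so $i-2^j<a$ and $b\le i+2^j$. Thus $y_a$ is among the last $2^j$ terms of $y_1,\ldots,y_i$, and $\dist(y_a,y_b)>K2^{(j+1)/2}\ge K\sqrt{b-a}$.

\medskip\noindent{\it Witnesses.}
Fix an integer $t>\log_2|V(G)|$. For a sequence of sites $(x_1,g_1),\ldots,(x_t,g_t)$, let $Z_r$ be the zone of the subsequence formed by the $x_s$ with $s\le r$ and $g_s=g_r$. We call the sequence a {\it witness} if $g_1=0$ and
\begin{itemize}
\item[(i)] $\dist(x_{r+1},Z_r)\le\delta_r:=g_r+1-g_{r+1}$ for all $r<t$;
\item[(ii)] $x_s\notin Z_r$ whenever $s>r$ and $g_s=g_r$.
\end{itemize}
In a witness, the $\delta_r$ are nonnegative integers with sum $t-1-g_t\le t-1$, so there are at most $4^t$ choices for the heights. Fix the heights. If $(x_r,g_r)$ is the $i$-th site of its height, then, given $x_1,\ldots,x_r$, there are at most $z_iB^{\delta_r}$ choices for $x_{r+1}$. Applying \eqref{eqzones} to each height, we see that the number of witnesses is at most
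$$|V(G)|\,4^tB^tB^{10Kt}\le|V(G)|\,B^{13Kt}.$$

Suppose that a given witness has $m$ sites of height $h$. By (ii) and the claim, their vertices form a $K$-scattered sequence. If all these sites are closed, then, for each color $\gamma$, the subsequence of vertices with $\gamma$ in their list misses $I_{\gamma,h}\cap I_{\gamma,h+1}$. The lengths of these subsequences sum to $\ell m$, so by \eqref{eqmiss} this has probability at most $e^{-\alpha\ell m}$. These events are independent for different heights of the same parity, and one parity accounts for at least $t/2$ sites. So all sites of the witness are closed with probability at most $e^{-\alpha\ell t/2}\le B^{-14Kt}$. Since $|V(G)|B^{-Kt}<1$, we can fix the sets $I_{\gamma,h}$ so that every witness contains an open site.

\medskip\noindent{\it Heights.}
A {\it chain} is a sequence of closed sites $(v_1,h_1),\ldots,(v_s,h_s)$ with $h_1=0$ and
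$$h_{i+1}\le h_i+1-\dist(v_i,v_{i+1})\quad\text{for all }i<s.$$
We show that every chain has $h_s<t-1$. Suppose not. We select sites $(x_r,g_r)$ from the chain one by one, starting with $(x_1,g_1):=(v_1,0)$ and maintaining $g_r\le r-1$. Once $r<t$ sites are selected, $Z_r$ is defined. Let $b$ be the last index with $h_b=g_r$ and $v_b\in Z_r$. It exists and is at least the index of $(x_r,g_r)$ in the chain, because $x_r\in Z_r$. Also $b<s$, because $g_r<t-1\le h_s$. Put $(x_{r+1},g_{r+1}):=(v_{b+1},h_{b+1})$. The definition of a chain gives (i), and in particular $g_{r+1}\le r$. The maximality of $b$ gives (ii). We obtain a witness with no open site, a contradiction.

We may therefore define $H(v)$ as the maximum of $0$ and of all numbers $h+1-\dist(v,w)$, where $(w,h)$ is the last site of a chain. The values of $H$ at adjacent vertices differ by at most $1$. Suppose that $(v,H(v))$ is closed. If $H(v)=0$, then this site is a chain by itself. Otherwise, it can be appended to a chain that attains the maximum. In both cases it is the last site of a chain, and so $H(v)\ge H(v)+1$. This contradiction shows that all sites $(v,H(v))$ are open.
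\end{proof}

We now construct the required distributions. An {\it up-set} is a family of subsets of $[n]$ that is closed under taking supersets. The next theorem provides a random up-set that behaves almost like independent coin tosses along any scattered sequence of sets of sizes between $k$ and $k+d$. It is a multiscale construction, inspired by the random Boolean functions of Talagrand \cite{T} and of Ajtai and Linial \cite{AL}.

\begin{thm}\label{thmup}
Put $\eta:=2^{-13}$. There is an absolute constant $K_0\ge2$ such that for any integers $n\ge k\ge0$ and $d\ge1$ there is a random up-set $\U\subset2^{[n]}$ with the following property. Whenever $X_1,\ldots,X_m\subset[n]$ satisfy
\begin{equation}\label{eqsep}
k\le|X_i|\le k+d\quad\text{and}\quad|X_i\cup X_j|\ge k+K_0d\sqrt{|i-j|}\quad\text{for all }i,j,
\end{equation}
there are events $F_1,\ldots,F_m$ and a random set $W\subset[m]$, all mutually independent, such that
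\begin{itemize}
\item[(a)] $\frac12\le\Pr[F_i]\le\frac{15}{16}$ for all $i$;
\item[(b)] $\E\,2^{|W|}\le e^{\eta m}$;
\item[(c)] if $i\notin W$, then $X_i\in\U$ if and only if $F_i$ holds.
\end{itemize}
\end{thm}
\begin{proof}
We first choose the constants. For $L\ge1$ and integers $g\ge1$ put
$$w(g):=e^{-\frac L2(1+\lfloor\log_2g\rfloor)},\qquad\omega:=\sum_{g\ge1}w(g)=\sum_{j\ge0}2^je^{-L(j+1)/2}.$$
Since $\omega\to0$ as $L\to\infty$, we can fix $L$, and then $K_0\ge2$, so that $\omega<\frac12$ and
\begin{equation}\label{eqconst}
2e\big((1-2\omega)^{-2}-1\big)\le\eta,\qquad\sum_{s\ge1}\exp\Big(-\frac{K_0s^{1/4}}{7L}\Big)\le\frac13.
\end{equation}

For a finite measure $\mu$ on a finite set, a {\it $\mu$-sample} is the random subset that contains each element $x$ independently with probability $1-e^{-\mu(x)}$. It avoids a given set $\mathcal A$ with probability $e^{-\mu(\mathcal A)}$.

For $j=0,\ldots,n$ put $r_j:=7Ld\,2^{j/4}$. Let $\mu_j$ be $Le^{k/r_j}$ times the distribution of the random subset of $[n]$ that contains each element independently with probability $1-e^{-1/r_j}$. Then for every $X\subset[n]$
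\begin{equation}\label{eqmu}
\mu_j\{Y\subset[n]:Y\cap X=\emptyset\}=Le^{-(|X|-k)/r_j}.
\end{equation}
Take a $(\mu_0+\dots+\mu_n)$-sample, and consider the up-set of all sets that intersect each of its members. Let $\nu$ be $e^{L(n+1)}$ times the distribution of this up-set. Thus $\nu$ is a measure on up-sets. Finally, let $\U$ be the union of all up-sets in a $\nu$-sample.

Let $X_1,\ldots,X_m$ satisfy \eqref{eqsep}. These sets are distinct, so $m\le2^n$. For $J\subset[m]$ put $\nu_J:=\nu\{\V:X_i\in\V\text{ for all }i\in J\}$. By \eqref{eqmu} and $\sum_jLd/r_j\le\frac17\sum_{j\ge0}2^{-j/4}<1$, we have
\begin{equation}\label{eqone}
\nu_{\{i\}}=\exp\Big(L\sum_{j=0}^n\big(1-e^{-(|X_i|-k)/r_j}\big)\Big)\in[1,e].
\end{equation}
Next, let $J\ne\emptyset$ and $i=\max J+g\le m$, where $g\ge1$. Then $\nu_{J\cup\{i\}}=\nu_J\exp(-\sum_j\mu_j(\mathcal A))$, where $\mathcal A$ consists of the sets that are disjoint from $X_i$ but intersect every $X_{i'}$ with $i'\in J$. Consider any $j\ge0$ with $2^j\le g$, and note that $j\le n$. For $s\ge g$ we have $d\sqrt s/r_j\ge s^{1/4}/(7L)$. Applying \eqref{eqmu} to $X_i$ and to the sets $X_i\cup X_{i'}$, and using \eqref{eqsep} and \eqref{eqconst}, we get
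$$\mu_j(\mathcal A)\ge L\Big(e^{-d/r_j}-\sum_{s\ge g}e^{-K_0d\sqrt s/r_j}\Big)\ge L\Big(\frac67-\frac13\Big)\ge\frac L2.$$
Therefore $\nu_{J\cup\{i\}}\le w(g)\nu_J$. By induction, $\nu_J\le e\prod w(g)$, where the product is over the gaps $g$ between consecutive elements of $J$. A set $J$ containing a given $i$ is determined by its sequences of gaps to the left and to the right of $i$. Hence, for every $i\in[m]$,
\begin{equation}\label{eqmany}
\sum_{J\ni i,\ |J|\ge2}2^{|J|}\nu_J\le2e\bigg(\Big(\sum_{r\ge0}(2\omega)^r\Big)^2-1\bigg)\le\eta.
\end{equation}

Define the {\it trace} of an up-set $\V$ to be $\{i:X_i\in\V\}$. Let $F_J$ be the event that the $\nu$-sample contains an up-set with trace exactly $J$. These events are independent, and $\Pr[F_J]\le\nu_J$. Put $F_i:=F_{\{i\}}$, and let $W$ be the union of all $J$ such that $|J|\ge2$ and $F_J$ holds. The required independence and (c) are immediate. By \eqref{eqone} and \eqref{eqmany}, the $\nu$-measure of the up-sets with trace $\{i\}$ lies in $[1-\eta,e]$. As $e^{-(1-\eta)}<\frac12$ and $e^{-e}>\frac1{16}$, this gives (a). Lastly, \eqref{eqmany} gives
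$$\E\,2^{|W|}\le\prod_{|J|\ge2}\big(1+2^{|J|}\nu_J\big)\le e^{\eta m},$$
which is (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmorder}]
We begin with the lower bound. By \eqref{eqbasic} and $k\ge2$ we have $D\ge1/(4p^2)$, that is, $pD\ge\sqrt D/2$. So, once $D$ exceeds an absolute constant, Theorem~\ref{thmlb} and \eqref{eqbasic} give $ch(KG_{n,k})\ge\frac n{8k}\log D$. Since $D>n/2$, only finitely many pairs $(n,k)$ remain, and we cover them by decreasing $c$.

For the upper bound, put $d:=n-2k$. By \eqref{eqbasic} we have $\frac nk\log D\ge n\log(\frac nk-1)$. The ratio $\log(ex)/\log(x-1)$ is bounded for $x\ge2+1/K_0$, so for $d\ge k/K_0$ the result follows from \eqref{eqbk}.

Assume now that $d<k/K_0$. Take $\U$ from Theorem~\ref{thmup} and put
$$I:=\big\{A\subset[n]:\ |A|=k,\ A\in\U,\ [n]\setminus A\notin\U\big\}.$$
This is an independent set: if $A\in I$ and $A'\cap A=\emptyset$, then $[n]\setminus A'$ contains $A$ and hence lies in $\U$, so $A'\notin I$. We verify \eqref{eqmiss} with $K:=8K_0$ and $\alpha:=2^{-11}$.

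Let $A_1,\ldots,A_m$ be $K$-scattered, and put $X_{2i-1}:=A_i$ and $X_{2i}:=[n]\setminus A_i$. We claim that $X_1,\ldots,X_{2m}$ satisfy \eqref{eqsep}. Their sizes are $k$ and $k+d$, and $|X_{2i-1}\cup X_{2i}|=n\ge k+K_0d$. It remains to consider $a\in\{2i-1,2i\}$ and $b\in\{2j-1,2j\}$ with $i\ne j$. Choose $k$-element sets $P\subset X_a$ and $P'\subset X_b$, so that $\dist(P,A_i)\le1$ and $\dist(P',A_j)\le1$. Two vertices whose union has at most $k+d$ elements have a common neighbor. Exchanging at most $d$ elements at a time, we get $\dist(P,P')\le2\lceil|P\setminus P'|/d\rceil$; this also shows that the graph is connected. Since $\dist(A_i,A_j)\ge8$ and $|a-b|\le4|i-j|$, it follows that
$$|X_a\cup X_b|-k\ge|P\setminus P'|\ge\frac d2\big(\dist(A_i,A_j)-4\big)\ge\frac d4\dist(A_i,A_j)\ge K_0d\sqrt{|a-b|},$$
as claimed.

Let $F_1,\ldots,F_{2m}$ and $W$ be given by Theorem~\ref{thmup}, and let $I'$, $F'_a$, $W'$ be the corresponding objects for an independent copy of $\U$. Let $E_i$ be the event that $F_{2i-1}$ and $F'_{2i-1}$ hold, while $F_{2i}$ and $F'_{2i}$ fail. The events $E_i$ have probability at least $q:=2^{-10}$ and are independent of each other and of $(W,W')$. At least $m-|W|-|W'|$ indices $i$ satisfy $2i-1,2i\notin W\cup W'$, and for each of them $E_i$ implies $A_i\in I\cap I'$. Conditioning on $(W,W')$ and using $(1-q)^{-1}\le2$, we bound the probability in \eqref{eqmiss} by
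\begin{equation}\label{eqfinal}
\E\,(1-q)^{m-|W|-|W'|}\le e^{-qm}\,\E\,2^{|W|}\,\E\,2^{|W'|}\le e^{-qm+4\eta m}=e^{-\alpha m}.
\end{equation}
As $K$ and $\alpha$ are absolute constants, Theorem~\ref{thmcrit} gives $ch(KG_{n,k})=O(\log D)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmcube}]
The lower bound follows from Alon's bound \cite{A} quoted in the introduction. For the upper bound, view the vertices of $Q_n$ as subsets of $[n]$. Take independent up-sets $\U_0,\ldots,\U_n$, where $\U_k$ is given by Theorem~\ref{thmup} with parameters $k$ and $d=1$, and put $\U_{-1}:=\emptyset$. Define
$$I:=\big\{X\subset[n]:X\in\U_{|X|},\ X\notin\U_{|X|-1}\big\}.$$
If $X\in I$, $X\subset Y$ and $|Y|=|X|+1$, then $Y\in\U_{|Y|-1}$ and so $Y\notin I$. Thus $I$ is independent.

Consider a $2K_0$-scattered sequence of length $m$. For each $k$, its terms of size $k$ or $k+1$ form a subsequence that satisfies \eqref{eqsep}, because $|X\cup Y|\ge k+\frac12\dist(X,Y)$ for any two of them. Apply Theorem~\ref{thmup} to each of these subsequences; their total length is at most $2m$. Let $W$ be the set of terms that belong to at least one of the resulting exceptional sets, so that $\E\,2^{|W|}\le e^{2\eta m}$. A term $X\notin W$ lies in $I$ provided that its event for $\U_{|X|}$ holds and, if $X\ne\emptyset$, its event for $\U_{|X|-1}$ fails. This has probability at least $2^{-5}$, independently of the other terms and of $W$. Taking an independent copy $I',W'$, we obtain \eqref{eqfinal} again, and Theorem~\ref{thmcrit} gives $ch(Q_n)=O(\log n)$.
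\end{proof}

\end{document}
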